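\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
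\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\rr}{\mathsf r}
\newcommand{\vv}{\mathsf v}
\newcommand{\ww}{\mathsf w}
\newcommand{\g}{\mathfrak g}
\newcommand{\sh}{\sqrt{\hbar}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\distQ}{\operatorname{dist}_{\mathrm Q}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{The quantum metric structure of $q$-deformed compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected compact semisimple Lie group and $K$ a closed Poisson--Lie subgroup. We prove that $G_q/K_q$ is a compact quantum metric space for every invariant seminorm which controls the Chevalley generators, and that these spaces depend continuously on $q\in(0,1]$ for the unital nuclear distance. The $R$-matrix provides such a seminorm, which on quantum $SU(2)$ is one of those studied by Kaad and Kyed. For this seminorm we find the exact order of convergence: the quantum Gromov--Hausdorff distance to the classical space lies between two positive multiples of $\sqrt{1-q}$.
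\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rieffel's compact quantum metric spaces \cite{Rie98,Rie04a} make it possible to ask whether a noncommutative deformation of a manifold is close to that manifold in a metric sense. For the Drinfeld--Jimbo deformations, with seminorms coming from their differential structure, this question has been approached one example at a time. Aguilar and Kaad showed that the Podle\'s spheres are compact quantum metric spaces \cite{AK}, and together with Kyed they proved continuity in $q$ \cite{AKK}. Kaad and Kyed \cite{KK} then constructed seminorms $L_{t,q}$ on $C(SU_q(2))$, showed that they define compact quantum metric spaces, and proved that these vary continuously for $(t,q)\in(0,1]^2$ in the quantum Gromov--Hausdorff distance $\distQ$.

In higher rank, compact quantum metric structures have since been found on the quantum projective spaces \cite{MK} and the Vaksman--Soibelman spheres \cite{Kaa}. Continuity for the projective spaces is listed as an open problem in the introduction of \cite{Kaa}. A related continuity theorem on the circle appears in \cite{HK}. We know of no continuity theorem for $q$-deformations of higher rank, and of no rate of convergence even in rank one.

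In this paper $G$ is an arbitrary simply connected compact semisimple Lie group and $K$ is a closed Poisson--Lie subgroup, possibly trivial. A matrix $X$ over the quantum enveloping algebra defines a seminorm $x\mapsto\|\pa_X(x)\|$ on $\OO(G_q/K_q)$. We call it \emph{subelliptic} if it controls the action of the Chevalley generators; see Definition \ref{d:sub}.

\begin{introthm}[see Theorem \ref{t:cqms}]\label{A}
Every subelliptic seminorm makes $C(G_q/K_q)$ a compact quantum metric space.
\end{introthm}

We prove continuity for the unital nuclear distance of Kerr and Li \cite{KL}. It dominates $\distQ$ and Kerr's complete distance, and for Leibniz seminorms it also dominates Latr\'emoli\`ere's propinquity \cite{Lat}.

\begin{introthm}[see Theorem \ref{t:cont}]\label{B}
For every subelliptic family of seminorms, the spaces $C(G_q/K_q)$ vary continuously in the unital nuclear distance. This includes continuity at $q=1$.
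\end{introthm}

The family $L_{t,q}$ is subelliptic, so Theorems \ref{A} and \ref{B} contain \cite[Theorems B and D]{KK}, with a stronger distance. They also settle the problem from \cite{Kaa} mentioned above.

\begin{introcor}[see Corollary \ref{c:dirac}]
With the Dirac operators of D'Andrea and D\k{a}browski, the quantum projective spaces vary continuously for $q\in(0,1]$, both in $\distQ$ and in the propinquity. With Kr\"ahmer's Dirac operator, every irreducible quantum flag manifold is a compact quantum metric space.
\end{introcor}

It remains to ask how fast the classical limit is approached. Fix a faithful representation $V$ of $G$, let $\RR$ be the universal $R$-matrix, and put
\[
L_q(x):=\|\pa_{D_q}(x)\|,\qquad D_q:=\frac{\RR_{21}-\RR^{-1}}{q-q^{-1}},
\]
where the first leg acts on $V$. For $G=SU(2)$ and $V=\mathbb C^2$ this is exactly $L_{q,q}$. At $q=1$ it becomes the Lipschitz constant of a bi-invariant Finsler metric.

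\begin{introthm}[see Theorem \ref{t:rate}]\label{D}
Let $K\ne G$ and $q_*\in(0,1)$. There are constants $c,C>0$ such that
\[
c\sqrt{1-q}\ \le\ \distQ\big((C(G_q/K_q),L_q),(C(G/K),L_1)\big)\ \le\ C\sqrt{1-q}
\]
for all $q\in[q_*,1]$. The lower bound remains true when $G/K$ is replaced by any compact metric space.
\end{introthm}

For trivial $K$ one may compose $D_q$ with a Clifford multiplication, and so obtain any left-invariant Riemannian metric on $G$ as the limit, with the same rate. For the family of \cite{KK} we get the following, where $S^3$ carries twice its round metric.

\begin{introcor}[see Corollary \ref{c:su2}]\label{E}
For $t,q\in[q_*,1]$ we have
\[
c\,(1-q)^{1/2}\le\distQ\big((C(SU_q(2)),L_{t,q}),C(S^3)\big)\le C\big((1-q)^{1/2}+(1-t)^{2/3}\big).
\]
\end{introcor}

We do not claim that the exponent $2/3$ is optimal, and we do not determine the modulus of continuity at points $q<1$.

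Our arguments build on several known ideas. Approximating Lipschitz elements by slices of the coproduct goes back to \cite{Li,AKK,KK}, and Blanchard's embedding theorem is used for metric continuity in \cite{KL}. To pass to higher rank we factor states into convolution products of states on copies of quantum $SU(2)$, using the work of Soibelman \cite{Soi} and of Reshetikhin and Yakimov \cite{RY}. The maps behind the upper bound in Theorem \ref{D} are Berezin symbols in the manner of \cite{Rie04b}. Their construction uses a stability lemma for Lie algebra representations, in the spirit of \cite{Kaz,IKP}. The lower bound comes from the uncertainty principle.

Sections \ref{s:cqms} and \ref{s:prelim} contain background and an abstract lower bound. The seminorms are introduced in Section \ref{s:semi}, and the rank one estimates are proved in Section \ref{s:rankone}. Theorems \ref{A} and \ref{B} are proved in Section \ref{s:cont}, and Theorem \ref{D} in Section \ref{s:rate}.

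\subsection{Notation and standing assumptions}
We fix $q_*\in(0,1)$, take $q\in[q_*,1]$ and write $\hbar:=-\log q$, which is comparable to $1-q$. The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on fixed data such as $G$, $V$ and $q_*$, but not on $q$. The symbol $O(\cdot)$ refers to norms. Tensor products of $C^*$-algebras are minimal, $\epsilon$ is the counit, and ucp means unital completely positive.

\section{Compact quantum metric spaces}\label{s:cqms}

\subsection{Definitions and distances}
Let $L$ be a $*$-invariant seminorm with $L(1)=0$, defined on a dense unital $*$-subalgebra of a $C^*$-algebra $A$. The pair $(A,L)$ is a \emph{compact quantum metric space}, and $L$ a \emph{Lip-norm}, if
\[
d_L(\mu,\nu):=\sup\{|\mu(x)-\nu(x)|: L(x)\le1\}
\]
metrises the weak$^*$ topology on the states. Equivalently, $\{L\le1\}$ is totally bounded in $A/\mathbb C$ \cite{Rie98}. The distance $\distQ((A,L),(A',L'))$ is the infimum of the Hausdorff distances between the two state spaces, taken over Lip-norms on $A\oplus A'$ which induce $L$ and $L'$ as quotients on selfadjoint elements \cite{Rie04a}.

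The \emph{unital nuclear distance} is the infimum of the Hausdorff distances between the sets $\{x=x^*:L(x)\le1\}$ and $\{x=x^*:L'(x)\le1\}$, taken over unital embeddings of $A$ and $A'$ into a common $C^*$-algebra. See \cite{KL,Lat} for the comparisons stated in the introduction. All these distances depend only on the norm closures of the unit balls.

\begin{prop}[{\cite[Proposition 2.2.4]{KK}}]\label{p:almost}
Let $(A,L)$ and $(A',L')$ have diameter at most $R$. Suppose that $\Phi\colon A\to A'$ and $\Psi\colon A'\to A$ are unital positive maps which increase the seminorms by a factor of at most $1+\eta$, and that $\|\Psi\Phi x-x\|\le\eta L(x)$ and $\|\Phi\Psi y-y\|\le\eta L'(y)$ for all $x$ and $y$. Then $\distQ\le(R+1)\eta$.
\end{prop}

\subsection{The distance to commutative spaces}

\begin{prop}\label{p:lower}
Let $(A,L)$ be a compact quantum metric space and $0<\hbar\le C_0$. Suppose that $s_1,s_2\in A$ are selfadjoint and satisfy
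\[
L(s_j)\le C_0,\quad \|[s_1,s_2]\|\ge\hbar/C_0,\quad L([s_1,s_2])\le C_0\hbar,\quad \|[x,s_j]\|\le C_0\hbar L(x)
\]
for all $x$. Then $\distQ((A,L),C(M))\ge c\sh$ for every compact metric space $M$, where $c$ depends only on $C_0$.
\end{prop}
\begin{proof}
Suppose that the distance is less than $\ep$, and fix a Lip-norm on $A\oplus C(M)$ witnessing this. A selfadjoint element of seminorm at most $1$ on either side belongs to a pair of seminorm at most $2$. The two members of the pair differ by at most $2\ep$ when evaluated on states at distance less than $\ep$.

For $p\in M$ choose a state $\nu_p$ on $A$ within $\ep$ of $\ev_p$. Pairing $y:=i[s_1,s_2]/\hbar$ with a function on $M$, we find a point $p$ with $|\nu_p(y)|\ge1/C_0-C\ep$. Pair the function $d(\cdot,p)$ with $w_0\in A$ and put $w:=w_0+4\ep$. The distance from a probability measure $\mu$ to $\ev_p$ is $\mu(d(\cdot,p))$. Therefore
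\[
L(w)\le2,\qquad\nu_p(w)\le6\ep,\qquad d_L(\nu,\nu_p)\le\nu(w)\quad\text{for every state }\nu .
\]
In particular $w\ge0$. After subtracting $\nu_p(s_j)$ from $s_j$ we also have $\pm s_j\le C_0w$.

In a suitable representation there is a unit vector $\zeta$ with $w\zeta=e\zeta$, where $e\le6\ep$ is the bottom of the spectrum of $w$. Then $|\inn{\zeta,y\zeta}|\ge1/C_0-C\ep$. We may assume that this is at least $1/(2C_0)$, since otherwise $\ep\ge c$. Thus $2\|s_1\zeta\|\|s_2\zeta\|\ge\hbar/(2C_0)$, and one of the two elements, say $s$, has $\sigma:=\|s\zeta\|\ge c\sh$. The inequalities $\pm s\le C_0w$ give
\[
\sigma^4=|\inn{s\zeta,s\zeta}|^2\le C_0^2\inn{s\zeta,ws\zeta}\inn{\zeta,w\zeta}\le C\ep\,(\ep\sigma^2+\hbar\sigma).
\]
Hence $c\hbar\le\sigma^2\le C(\ep^2+\ep\sh)$, and so $\ep\ge c\sh$.
\end{proof}

\section{Preliminaries on $q$-deformations}\label{s:prelim}

\subsection{The quantum group and its homogeneous spaces}
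Our general reference is \cite{KS}. Let $T\subseteq G$ be a maximal torus, $\mathfrak u$ the Lie algebra of $G$, and $\g$ its complexification. Let $P$ be the weight lattice, $P_+$ the dominant weights, $\alpha_i$ the simple roots and $\rho$ the sum of the fundamental weights $\varpi_i$. Fix an invariant inner product, with $(\alpha,\alpha)=2$ in the case of $SU(2)$, and put $q_i:=q^{(\alpha_i,\alpha_i)/2}$.

The Hopf $*$-algebra $\OO(G_q)$ is spanned by the entries of the unitary corepresentations $u^\la$ on the modules $V_\la$, $\la\in P_+$. We write $\OO_\La$ for the span of those with $\la\in\La$. The completion $C(G_q)$ is of type I, its counit is bounded, and its Haar state $h$ is faithful.

The dual $\UU_q=\prod_\la B(V_\la)$ is a $*$-algebra under convolution, so products of functionals always mean convolution products. It contains the generators $E_i$ and $F_i=E_i^*$. It also contains every function on $P$, acting by multiplication on weight vectors. Examples are the elements of $T$, the Haar state $h_T$ of $T$, the indicator functions $p_\mu$, and
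\[
H_i(\nu)=\inn{\nu,\alpha_i^\vee},\qquad k_\beta(\nu)=q^{(\beta,\nu)},\qquad k_i=k_{\alpha_i/2}.
\]
We have $\Delta E_i=E_i\ot k_i+k_i^{-1}\ot E_i$ and $[E_i,F_i]=[H_i]_{q_i}$, where $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. The generators $(e,f,k)$ of \cite{KK} are our $(F,E,k)$.

For $\om\in\UU_q$ put $\pa_\om:=(1\ot\om)\Delta$ and $\de_\om:=(\om\ot1)\Delta$. For a matrix over $\UU_q$ these maps are formed entrywise. The maps $\pa_\om$ commute with the maps $\de_{\om'}$, and both are complete contractions for functionals of norm at most one. We call $x_\mu:=\pa_{p_\mu}x$ the component of $x$ of weight $\mu$.

A closed Poisson--Lie subgroup $K$ is given by a set $I$ of simple roots and a closed subgroup $T_0\subseteq T$ containing their coroot circles \cite{NT12}. The algebra $C(G_q/K_q)$ is the closure of
\[
\OO(G_q/K_q):=\{x:\ \pa_{E_i}x=\pa_{F_i}x=0\text{ for }i\in I,\ \ \pa_tx=x\text{ for }t\in T_0\}.
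\]
This subalgebra is preserved by every $\de_\om$.

\subsection{The continuous field and multipliers}\label{ss:field}
Orthonormalising a weight basis of an integral form, we realise $V_\la$ on a Hilbert space independent of $q$, with fixed weight spaces, on which $E_i$ and $F_i$ are real analytic in $q$. Spaces of intertwiners and of $K_q$-invariant vectors have constant dimension, so they too vary analytically. By \cite{NT11}, the algebras $C(G_q)$ form a continuous field for which the entries of $u^\la$ are continuous sections. In particular, on a fixed finite dimensional space $\OO_\La$ the $C^*$-norms are equivalent uniformly in $q$.

If $\kappa$ is the Fourier transform of a finite measure on the Lie algebra of $T$, then $\nu\mapsto\kappa(r\nu)$ is a functional on $C(T)$ whose norm is bounded independently of $r$. We call such functions \emph{bounded multipliers}. This applies to smooth compactly supported $\kappa$. It also applies to the positive definite function $\theta/\sinh\theta$ of a linear form $\theta$.

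Fix a smooth, compactly supported, positive definite $\kappa$ with $\kappa(0)=1$. Then $\phi_r(\nu):=\kappa(r\nu)$ is a finitely supported state on $C(T)$, and the mean value inequality gives
\begin{equation}\label{e:fejer}
\|\pa_{\phi_r}x-x\|\le Cr\max_i\|\pa_{H_i}x\|,\qquad\|\de_{\phi_r}x-x\|\le Cr\max_i\|\de_{H_i}x\|.
\end{equation}
Note that $\phi_\hbar k_\beta$ is a bounded multiplier for each $\beta$.

\subsection{Reduction to rank one}
As in \cite{KK}, $C(SU_q(2))$ is generated by the entries of the unitary $\left(\begin{smallmatrix}a^*&-qb\\ b^*&a\end{smallmatrix}\right)$. Thus $b$ is normal, $ba=qab$, $b^*a=qab^*$ and $a^*a+q^2bb^*=1=aa^*+bb^*$. The element $a$ is the diagonal coefficient of the highest weight vector.

For $q<1$ let $\pi_0$ be the representation on $\ell^2(\mathbb N_0)$ given by $ae_l=\sqrt{1-q^{2l+2}}\,e_{l+1}$ and $be_l=q^le_l$. We denote its image by $\mathcal T$, and the vector state of $e_0$ by $\vv$. Let $\res_i\colon C(G_q)\to C(SU_{q_i}(2))$ and $\res_T\colon C(G_q)\to C(T)$ be the restriction maps. Fix a reduced word $s_{i_1}\cdots s_{i_n}$ for the longest element $w_0$ of the Weyl group, and put
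\[
j:=(\pi_0\res_{i_1}\ot\cdots\ot\pi_0\res_{i_n}\ot\res_T)\Delta^{(n)}\colon C(G_q)\to\mathcal T^{\ot n}\ot C(T).
\]
The integers $m_k(\la):=\inn{s_{i_{k+1}}\cdots s_{i_n}\la,\alpha_{i_k}^\vee}$ are nonnegative for $\la\in P_+$, and $m_k(\rho)\ge1$.

\begin{theorem}[{\cite{Soi}, \cite[Proposition 4.3 and Theorem 5.2]{RY}}]\label{t:RY}
Let $q<1$.
\begin{enumerate}
\item If $v,v'\in V_\la$ have weights $\la$ and $w_0\la$, then $j(\inn{v',u^\la v})$ is a scalar multiple of $b^{m_1(\la)}\ot\cdots\ot b^{m_n(\la)}\ot t^\la$.
\item The Haar state is the composition of $j$ with the product of $h_T$ and the states on $\mathcal T$ whose density matrices are proportional to $b^{2m_k(\rho)}$. In particular, $j$ is injective.
\end{enumerate}
\end{theorem}

The parameter in \cite{RY} is the inverse of ours, and the semisimple case follows from the simple one by taking products. Each state $\om=\inn{e_l,\pi_0\res_i(\cdot)e_l}$ satisfies $t\om=\om s_i(t)$ for $t\in T$. Averaging the factors in (2) over conjugation by $T$ therefore does not change their product with $h_T$. This gives
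\begin{equation}\label{e:haar}
h=h_1\cdots h_nh_T,\qquad h_k(x):=\frac{h(b^{*m}\res_{i_k}(x)b^m)}{h(b^{*m}b^m)}\quad\text{with }m=m_k(\rho)-1 .
\end{equation}
By continuity, \eqref{e:haar} also holds for $q=1$.

\section{Invariant seminorms}\label{s:semi}

\subsection{Subelliptic families}

\begin{dfn}\label{d:sub}
Let $Z$ be a metric space and $q\colon Z\to(0,1]$ a continuous map. Let $X_z$ be square matrices of fixed size over $\UU_{q(z)}$, which vanish in the trivial representation and are continuous in $z$ on each $V_\la$. Suppose that $L_z(x):=\|\pa_{X_z}x\|$ is $*$-invariant on $\OO(G_q/K_q)$. We call $(L_z)$ a \emph{subelliptic family} if, with constants locally uniform in $z$,
\[
\|\pa_{H_i}x\|\le CL_z(x)\quad\text{and}\quad\|\pa_{E_i}x_\mu\|+\|\pa_{F_i}x_\mu\|\le C_\mu L_z(x)
\]
for all $i$, all $\mu\in P$ and all $x\in\OO(G_q/K_q)$. When $Z$ is a point we speak of a \emph{subelliptic seminorm}.
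\end{dfn}

Since $C_\mu$ may depend on $\mu$, it suffices for the second condition that $L_z$ dominate $\|\pa_{E_ik_\beta}x\|$ and $\|\pa_{F_ik_{\beta'}}x\|$ for some $\beta,\beta'$. The seminorms are invariant: $L_z(\de_\psi x)\le L_z(x)$ for every state $\psi$.

\begin{remark}\label{r:max}
The counit is a weak$^*$ limit of states $\psi=h(\xi^*\cdot\xi)$ with $\xi\in\OO(G_q)$. For these states $\de_\psi$ takes values in some $\OO_\La$ with $\La$ finite, and $\de_\psi x\to x$. Hence every invariant extension of $L_z$ to a larger domain has the same closed unit ball as $L_z$. Our results therefore also apply to the maximal seminorms of \cite{KK}, and to the full Lipschitz algebra when $q=1$.
\end{remark}

\begin{example}\label{x:chev}
The smallest example, up to constants, that we need is
\[
x\mapsto\max_i\big\{\|\pa_{H_i}x\|,\ q_i^{-1/2}\|\pa_{E_i}x\|,\ q_i^{1/2}\|\pa_{F_i}x\|\big\}.
\]
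\end{example}

\begin{example}\label{x:KK}
The seminorm $L_{t,q}$ of \cite{KK} comes from the matrix
\[
\begin{pmatrix}[H/2]_t&-q^{-1/2}E\\-q^{1/2}F&-[H/2]_t\end{pmatrix}.
\]
This is a subelliptic family, because $H/[H/2]_t$ is a bounded multiplier.
\end{example}

\begin{example}\label{x:dirac}
Let $\Gamma\subseteq\Sigma\ot\OO(G_q)$ be the sections of a homogeneous vector bundle over $G_q/K_q$. A corepresentation of $G_q$ containing $\Sigma$ provides $\gamma_1,\dots,\gamma_m\in\Gamma$ with $\sum\gamma_j\gamma_j^*=1$ and $\gamma_j^*\Gamma\subseteq\OO(G_q/K_q)$. If $Y\in B(\Sigma)\ot\OO(G_q)$ preserves $\Gamma$, its norm on the $L^2$-completion of $\Gamma$ is thus the norm of $(\gamma_i^*Y\gamma_j)$, which is $\|Y\|$.

Now let $G/K$ be an irreducible flag manifold, so that $T_0=T$ and $I$ omits a single root $\alpha_i$. For the Dirac operators of \cite{DD} and \cite{Kra}, the commutator $[D,x]$ is the restriction to $\Gamma$ of an operator $\sum_jc_j\ot\pa_{X_j}(x)$. Here the matrices $c_j$ are linearly independent, and $E_i,F_i$ agree on $\OO(G_q/K_q)$ with linear combinations of the $X_j$. See \cite[Proposition 4]{Kra} and \cite{DD,MK}, where left and right are interchanged in various ways. Hence $x\mapsto\|[D,x]\|$ is subelliptic. For the projective spaces, $c_j$ and $X_j$ are explicit and continuous for $q\in(0,1]$, so we obtain a subelliptic family.
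\end{example}

\subsection{The seminorm of the $R$-matrix}\label{ss:R}
The universal $R$-matrix satisfies
\[
\RR\Delta(\cdot)=\Delta^{\mathrm{op}}(\cdot)\RR,\quad(\Delta\ot1)\RR=\RR_{13}\RR_{23},\quad(1\ot\Delta)\RR=\RR_{13}\RR_{12},\quad\RR^*=\RR_{21}.
\]
It has the form $\RR=q^{(\cdot,\cdot)}\big(1+\sum_i(1-q_i^{-2})k_iE_i\ot k_i^{-1}F_i+\cdots\big)$. The omitted terms have weight $(\beta,-\beta)$, with $\beta$ a sum of at least two simple roots. On fixed modules $\RR=1-\hbar\rr+O(\hbar^2)$, where $\rr$ is the standard classical $r$-matrix and $\rr+\rr_{21}=2\Omega$ is twice the Casimir tensor.

Fix a faithful representation $V$ of $G$, with corepresentation $u:=u^V$. In $B(V)\ot\UU_q$ put
\[
\ell^+:=\RR_{21},\qquad\ell^-:=\RR^{-1},\qquad D_q:=\frac{\ell^+-\ell^-}{q-q^{-1}},\qquad D_1:=\Omega .
\]
The matrices $\ell^\pm$ are the $L$-functionals of \cite{FRT}. We define $L_q(x):=\|\pa_{D_q}x\|$. For $SU(2)$ and $V=\mathbb C^2$,
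\[
\ell^+=\begin{pmatrix}k^{-1}&(q-q^{-1})q^{-1/2}E\\0&k\end{pmatrix},\qquad
\ell^-=\begin{pmatrix}k&0\\-(q-q^{-1})q^{1/2}F&k^{-1}\end{pmatrix},
\]
so that $L_q=L_{q,q}$. The next lemma generalises \cite[Proposition 4.7.4]{KK}.

\begin{lemma}\label{l:R}
The maps $\pa_{\ell^\pm}$ are algebra homomorphisms, and $u\,\pa_{\ell^\pm}(x)=\de_{\ell^\pm}(x)\,u$. Consequently $L_q(x)=\|\de_{D_q}x\|$, and both $\pa_\psi$ and $\de_\psi$ are $L_q$-contractions for every state $\psi$. The family $(L_q)$ is subelliptic.
\end{lemma}
\begin{proof}
We have $(1\ot\Delta)\ell^\pm=\ell^\pm_{12}\ell^\pm_{13}$, which is the first claim. The second is the identity $\Delta(\om)\ell^\pm=\ell^\pm\Delta^{\mathrm{op}}(\om)$, read on matrix coefficients. From $\ell^-=(\ell^{+*})^{-1}$ we get $\pa_{\ell^+}(x^*)=\pa_{\ell^-}(x)^*$, so $L_q$ is $*$-invariant. The statements about $L_1$ follow by continuity.

In a weight basis of $V$, the matrices $\ell^\pm$ are triangular in opposite directions, with diagonal entries $k_\mu^{\pm1}$. The diagonal entries of $D_q$ are therefore $\sinh(\hbar(\mu,\cdot))/\sinh\hbar$. The weights $\mu$ of $V$ span, so Section \ref{ss:field} gives $\|\pa_{H_i}x\|\le CL_q(x)$. Since $E_i\neq0$ on $V$, the matrix $D_q$ also has entries which are multiples of $E_ik_\beta$ and $F_ik_{\beta'}$, with coefficients locally bounded away from zero.
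\end{proof}

For an injective $*$-preserving linear map $\gamma\colon B(V)\to M_m(\mathbb C)$ we put $L_q^\gamma(x):=\|(\gamma\ot1)\pa_{D_q}x\|$. This seminorm is equivalent to $L_q$, uniformly in $q$. For a real function $f$ and $g\in G$, the matrix $\pa_{D_1}f(g)\in\mathfrak u\subseteq B(V)$ represents the differential of $f$ at $g$. Taking for $\gamma$ a Clifford multiplication, we can thus make $L_1^\gamma$ the Lipschitz constant, on real functions, of any prescribed left-invariant Riemannian metric.

\section{Two estimates on quantum $SU(2)$}\label{s:rankone}

\subsection{A damping argument}
Let $q<1$, and let $A$ be a unital $C^*$-algebra containing elements $a,b$ which satisfy the relations of $SU_q(2)$. Let $(c,m)$ be either $(a,bb^*)$ or $(a^*,aa^*)$. The bounded operator
\[
\LL(z):=c^*zc-\tfrac12(c^*cz+zc^*c)=\tfrac12\big(c^*[z,c]+[c^*,z]c\big)
\]
generates a ucp semigroup on $A$ \cite{Lin}.

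\begin{lemma}\label{l:damp}
For every state $\nu$ on $A$ there is a positive functional $\nu'$, with $\|\nu'\|\le1$ and $\nu'(m)=0$, which has the following property. If $|\om(\LL z)|\le(1-q^2)M\om(m)^{1/2}$ for all states $\om$, then
\[
|\nu(z)-\nu'(z)|\le C(\|z\|+M)\,\nu(m)^{1/2}.
\]
In the case $c=a$ we also have $\nu'(1-\re a)\le C\nu(1-\re a)$.
\end{lemma}
\begin{proof}
The spectrum of $bb^*$ lies in $\{q^{2l}\}\cup\{0\}$, so the spectral projection $p$ of $m$ for $[0,1/2]$ belongs to $A$. For functions $f$ we have
\[
a^*f(bb^*)a=a^*a\,f(q^2bb^*),\qquad af(q^2bb^*)a^*=aa^*f(bb^*).
\]
In both cases this yields $\LL(1-p)\le0$ and $\LL(m)\le-(1-q^2)m(1-m)$.

Put $\nu_0:=\nu(p\cdot p)$ and $\nu_\tau:=\nu_0\circ e^{\tau\LL}$. Since $\nu(1-p)\le2\nu(m)$, we have $\|\nu-\nu_0\|\le3\nu(m)^{1/2}$. The two operator inequalities give first $\nu_\tau(1-p)=0$, and then
\[
\nu_\tau(m)\le e^{-(1-q^2)\tau/2}\nu(m).
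\]
Hence $\int_0^\infty|\nu_\tau(\LL z)|\,d\tau\le4M\nu(m)^{1/2}$. We take for $\nu'$ any weak$^*$ limit point of $\nu_\tau$ as $\tau\to\infty$.

Let $c=a$. From $2(1-\re a)=(1-a)^*(1-a)+q^2m$ we get $\nu(m)\le C\nu(1-\re a)$. By the triangle inequality in the GNS space it follows that $\nu_0(1-\re a)\le C\nu(1-\re a)$. Finally $\LL(a)=\frac12q(1-q^2)bab^*$, so that $\int_0^\infty|\nu_\tau(\LL a)|\,d\tau\le\nu(m)$.
\end{proof}

\subsection{Estimates at the counit and at the vacuum}
On $\OO(G_q)$ we use the auxiliary norm
\[
\NN(x):=\|x\|+\sum_i\big(\|\pa_{H_i}x\|+\|\pa_{E_ik_i^{-1}}x\|+\|\pa_{F_ik_i^{-1}}x\|\big).
\]

\begin{prop}\label{p:counit}
Let $\nu$ be a state on $C(SU_q(2))$ which commutes with $T$ in $\UU_q$. Then $|\nu(y)-\epsilon(y)|\le C\nu(1-\re a)^{1/2}\NN(y)$ for all $y\in\OO(SU_q(2))$.
\end{prop}
\begin{proof}
For $q=1$ this is the mean value inequality, so let $q<1$. Averaging $y$ over the maps $\de_t\pa_{t^{-1}}$ leaves the left hand side unchanged and does not increase $\NN(y)$. We may therefore assume that $\de_ky=\pa_ky$. By \cite[Lemma 4.7.1]{KK}, every $x\in\OO(SU_q(2))$ satisfies
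\[
a^*\pa_kx-(\de_kx)a^*=(1-q^2)q^{1/2}b\,\pa_Fx,\qquad a\pa_kx-(\de_kx)a=(1-q^2)q^{-3/2}b^*\pa_Ex .
\]
For $x=\pa_{k^{-1}}y$ the left hand sides are $[a^*,y]$ and $[a,y]$. Since $a^*b^*=qb^*a^*$, we get $\LL(y)=(1-q^2)(by_1+b^*y_2)$ with $\|y_j\|\le C\NN(y)$. By the Cauchy--Schwarz inequality, Lemma \ref{l:damp} applies with $c=a$ and $M=C\NN(y)$.

The functional $\nu'$ vanishes on $bb^*$, so it is a measure on $T$. Hence
\[
|\nu'(y)-\nu'(1)\epsilon(y)|\le C\nu'(1-\re a)^{1/2}\|\pa_Hy\|.
\]
The case $z=1$ of the lemma bounds $1-\nu'(1)$, which completes the proof.
\end{proof}

\begin{prop}\label{p:vacuum}
Let $q<1$, let $B$ be a unital $C^*$-algebra and put $\mathsf E(z):=(1\ot\vv)(z)\ot1$ for $z\in B\ot\mathcal T$. Every state $\nu$ on $B\ot\mathcal T$ satisfies
\[
|\nu(z-\mathsf Ez)|\le C\nu(aa^*)^{1/2}\big(\|z\|+\hbar^{-1}\|[z,a]\|+\hbar^{-1}\|[z,a^*]\|\big).
\]
\end{prop}
\begin{proof}
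Apply Lemma \ref{l:damp} with $c=a^*$ to $z-\mathsf Ez$. Its hypothesis follows from $\LL(z-\mathsf Ez)=\frac12(a[z,a^*]+[a,z]a^*)$ and the Cauchy--Schwarz inequality. The functional $\nu'$ vanishes on $aa^*$, so it is supported on the projection onto $e_0$. Therefore $\nu'(z-\mathsf Ez)=0$.
\end{proof}

\section{Quantum metrics and continuity}\label{s:cont}

\subsection{Uniform finite dimensional approximation}
We first construct a state which is close to the counit and, after averaging over $T$, dominated by the Haar state.

\begin{lemma}\label{l:chi}
Let $q_0\in(0,1]$ and $\ep>0$. There is a constant $C_\ep$ such that, for all $q$ near $q_0$, some state $\chi$ on $C(G_q)$ commutes with $T$ and satisfies
\[
\chi h_T\le C_\ep h\qquad\text{and}\qquad\|\pa_\chi x-x\|\le\ep\NN(x)\quad\text{for all }x\in\OO(G_q).
\]
\end{lemma}
\begin{proof}
Fix $k$, let $m$ be as in \eqref{e:haar}, and work on the copy of quantum $SU(2)$ labelled by $i_k$. The operator $b$ has dense range in the GNS space of $h$, and $\epsilon(a)=1$. So for any $\eta>0$ there is, at $q_0$, a polynomial $\xi$ for which the vector state of $b^m\xi$ is smaller than $\eta^2$ on $1-\re a$. Keeping the coefficients of $\xi$ fixed, this remains true for $q$ near $q_0$.

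Average this state over conjugation by the torus, compose with $\res_{i_k}$, and call the result $\chi_k$. It commutes with $T$. For $y\ge0$ we have $h(\xi^*yx)\big|_{x=\xi}\le C_\xi h(y)$, because right multiplication by a polynomial is bounded in $L^2$, locally uniformly in $q$. Hence $\chi_k$ is dominated by a locally uniform multiple of $h_k$. By \eqref{e:haar}, the state $\chi:=\chi_1\cdots\chi_n$ satisfies $\chi h_T\le C_\ep h$.

Let $\om$ be a functional of norm one. Proposition \ref{p:counit}, applied to $\res_{i_k}(\de_\om x)$, gives
\[
|\om(\pa_{\chi_k}x-x)|=|(\chi_k-\epsilon)(\de_\om x)|\le C\eta\NN(x).
\]
Since $\pa_\chi-1=\sum_k\pa_{\chi_1\cdots\chi_{k-1}}(\pa_{\chi_k}-1)$, it remains to choose $\eta$ small.
\end{proof}

\begin{lemma}\label{l:weight}
Let $q_0\in(0,1]$, $\mu\in P$ and $\ep>0$. There is a finite set $\La\subseteq P_+$ such that, for $q$ near $q_0$, every $x\in\OO(G_q)$ of weight $\mu$ lies within $3\ep\NN(x)$ of $\OO_\La$.
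\end{lemma}
\begin{proof}
Take $\chi$ from Lemma \ref{l:chi} and put $\om:=\chi p_\mu=p_\mu\chi$. Then $\|\pa_{\om^2}x-x\|\le2\ep\NN(x)$ for $x$ of weight $\mu$. For arbitrary $y$ we have
\[
|\om(y)|^2\le\int_T|\chi(\pa_ty)|^2\,dt\le(\chi h_T)(y^*y)\le C_\ep h(y^*y).
\]
So the norm $\|\om\|_2$ of $\om$ as a functional on $L^2(G_q)$ is at most $C_\ep^{1/2}$.

In a weight basis the entries $u^\la_{ij}$ are orthogonal in $L^2(G_q)$. Their squared norms are $q^{-2(\rho,\mu_i)}/\dim_qV_\la$, where $\mu_i$ is the weight of the row index. Every $\om'=(\om'_\la)\in p_\mu\UU_q$ therefore satisfies
\[
\|\om'\|^2\le\|\om'\|_2^2=q^{2(\rho,\mu)}\sum_\la\dim_q(V_\la)\,\|\om'_\la\|_{\mathrm{HS}}^2 .
\]
As $\dim_qV_\la\ge\dim V_\la\to\infty$, we obtain $\|\om_\la\|\to0$, uniformly for $q$ near $q_0$. The same formula shows that $\om^2$ differs in norm from its truncation $(\om^2)_\La$ by at most $\|\om\|_2\sup_{\la\notin\La}\|\om_\la\|$. This is less than $\ep$ for a suitable finite $\La$, and $\pa_{(\om^2)_\La}x\in\OO_\La$.
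\end{proof}

The last step of the following proof is the change of sides used in \cite[Section 8]{Li}.

\begin{prop}\label{p:approx}
Let $(L_z)$ be a subelliptic family, $z_0\in Z$ and $\ep>0$. There is a finite set $\La$ such that, for $z$ near $z_0$, some state $\psi$ has $\de_\psi(\OO(G_q))\subseteq\OO_\La$ and
\[
\|\de_\psi x-x\|\le\ep(\|x\|+L_z(x))\qquad\text{for all }x\in\OO(G_q/K_q).
\]
\end{prop}
\begin{proof}
Let $\|x\|+L_z(x)\le1$ and $\eta\in(0,1)$. By \eqref{e:fejer} there is an $r$, independent of $x$ and of $z$ near $z_0$, such that $x$ is within $\eta/2$ of the finite sum $\sum_\mu\phi_r(\mu)x_\mu$. Subellipticity bounds each $\NN(x_\mu)$. Lemma \ref{l:weight} thus gives a finite set $\La_0$, again independent of $x$ and $z$, such that $\|x-y\|\le\eta$ for some $y\in\OO_{\La_0}$.

Choose $\psi=h(\xi^*\cdot\xi)$ as in Remark \ref{r:max} so that $\de_\psi-1$ has norm less than $\eta$ on $\OO_{\La_0}$ at $q(z_0)$. Keeping the coefficients of $\xi$ fixed and normalising, this persists nearby. The fusion rules do not depend on $q$, so $\de_\psi$ takes values in a fixed $\OO_\La$. Finally $\|\de_\psi x-x\|\le2\eta+\eta\|y\|\le4\eta$.
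\end{proof}

\subsection{Compactness and continuity}

\begin{theorem}\label{t:cqms}
For a subelliptic family, each $(C(G_q/K_q),L_z)$ is a compact quantum metric space. Moreover $\|x-h(x)\|\le CL_z(x)$, with $C$ locally uniform in $z$.
\end{theorem}
\begin{proof}
If $L_z(x)=0$, then all weight components of $x$ are annihilated by the $E_i$ and $F_i$, so $x$ is a scalar. For finite $\La$, the seminorm $L_z$ is therefore a norm on
\[
W_z^\La:=\OO(G_q/K_q)\cap\OO_\La\cap\ker h .
\]
By Section \ref{ss:field}, these spaces and norms vary continuously, so $\|\cdot\|\le CL_z$ on them locally uniformly. Let $h(x)=0$ and apply Proposition \ref{p:approx} with $\ep=1/2$. Since $\de_\psi x\in W^\La_z$ and $L_z(\de_\psi x)\le L_z(x)$, we get
\[
\|x\|\le CL_z(x)+\tfrac12(\|x\|+L_z(x)).
\]
This is the asserted bound. Proposition \ref{p:approx} now shows that $\{x\in\ker h:L_z(x)\le1\}$ lies within $C\ep$ of the compact unit ball of $(W_z^\La,L_z)$, for every $\ep>0$ and a suitable $\La$. So it is totally bounded.
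\end{proof}

\begin{theorem}\label{t:cont}
For a subelliptic family, $z\mapsto(C(G_q/K_q),L_z)$ is continuous for the unital nuclear distance.
\end{theorem}
\begin{proof}
By \cite{Bla}, a separable unital continuous field of nuclear $C^*$-algebras over a compact metrisable space $Y$ admits a unital $C(Y)$-linear embedding into $C(Y,\OO_2)$, where $\OO_2$ is the Cuntz algebra. We may therefore regard all $C(G_q)$, $q\in[q_*,1]$, as unital subalgebras of $\OO_2$, with the entries of each $u^\la$ norm continuous in $q$.

It suffices to show that $B_z:=\{x=x^*:h(x)=0,\ L_z(x)\le1\}$ is continuous in the Hausdorff distance. Given $z_0$ and $\ep$, the preceding proof provides a finite $\La$, which we may take closed under duals, such that $B_z$ is within $\ep$ of $B_z\cap W_z^\La$ for all $z$ near $z_0$. The latter set is the unit ball of a continuously varying norm on a continuously varying finite dimensional real subspace of $\OO_2$. It is therefore continuous in $z$.
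\end{proof}

A seminorm $\|[D,\cdot]\|$ is Leibniz, and so is its closure. Example \ref{x:dirac} thus gives the following.

\begin{cor}\label{c:dirac}
Kr\"ahmer's Dirac operator makes every irreducible quantum flag manifold a compact quantum metric space. The quantum projective spaces, with the Dirac operators of \cite{DD}, vary continuously for $q\in(0,1]$ in $\distQ$ and in the propinquity.
\end{cor}

\section{The rate of convergence}\label{s:rate}
In this section $q<1$, we write $L=L_q$, and $d$ is the associated metric on the states of $C(G_q)$. By Theorem \ref{t:cqms} we may subtract a scalar from $x$ to arrange $\|x\|\le CL(x)$, and we do so without comment. By Lemma \ref{l:R},
\begin{equation}\label{e:biinv}
d(\om\mu\om',\om\nu\om')\le d(\mu,\nu)\qquad\text{for all states }\mu,\nu,\om,\om'.
\end{equation}

We identify $G$ with its image in $SU(V)$ and use two classical facts. First, every irreducible module occurs in a tensor power of $V$. Second, the complexification of $G$ is the stabiliser in $GL(V)$ of finitely many tensors $\tau_l\in V^{\ot m_l}$ \cite[Proposition 3.1]{Del}. (Dual factors are not needed, because $\det=1$ on $G$.) Thus $\g$ is the annihilator of the $\tau_l$ in $B(V)$. Moreover their orbit map embeds the compact manifold $U(V)/G$, so
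\begin{equation}\label{e:orbit}
\operatorname{dist}(g,G)\le C\max_l\|g\tau_l-\tau_l\|\qquad\text{for }g\in U(V).
\end{equation}
Each $\tau_l$ deforms to a $G_q$-invariant tensor $\tau_l^q=\tau_l+O(\hbar)$.

\subsection{Almost commutativity and the lower bound}

\begin{lemma}\label{l:comm}
Let $W$ be a fixed finite dimensional module and $B$ a unital $C^*$-algebra. Then $\|[u^W,x]\|\le C\hbar\|\pa_{D_q}x\|$ for all $x\in B\ot\OO(G_q)$, with $C$ independent of $B$.
\end{lemma}
\begin{proof}
By the Leibniz rule it suffices to treat $W=V$. Lemma \ref{l:R} and \eqref{e:fejer} hold verbatim with coefficients in $B$. Assume $\|\pa_{D_q}x\|\le1$ and put $x':=\de_{\phi_\hbar}\pa_{\phi_\hbar}x$, so that $\|x-x'\|\le C\hbar$.

The nonzero off-diagonal entries of $\ell^+$ are entries of $(q-q^{-1})D_q$. For the diagonal entries we write
\[
(k_\mu-1)\phi_\hbar=\frac{\phi_\hbar}{1+k_\mu^{-1}}\,(k_\mu-k_\mu^{-1}),
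\]
where the fraction is a bounded multiplier. It follows that $\pa_{\ell^+}x'-x'$ and $\de_{\ell^+}x'-x'$ are both $O(\hbar)$. Now use $u\,\pa_{\ell^+}(x')=\de_{\ell^+}(x')\,u$.
\end{proof}

\begin{prop}\label{p:lowerG}
If $K\ne G$, then $(C(G_q/K_q),L_q^\gamma)$ has distance at least $c\sh$ from every compact metric space.
\end{prop}
\begin{proof}
Choose $i\notin I$ and a unit highest weight vector $v\in V_{\varpi_i}$. Define selfadjoint elements $s_1,s_2$ by
\[
s_1+\sqrt{-1}\,s_2:=\inn{v,u^{\varpi_i}v}\inn{F_iv,u^{\varpi_i}v}^*\in\OO(G_q/K_q).
\]
The map $\res_i$ sends this element to $-q_iab^*$, and $\vv([ab^*,ba^*])=q_i^2-1$. Hence $\|[s_1,s_2]\|\ge c\hbar$. The elements $s_j$ and $[s_1,s_2]$ lie in a fixed $\OO_\La$, on which $L\le C\|\cdot\|$. Together with Lemma \ref{l:comm}, this verifies the hypotheses of Proposition \ref{p:lower}.
\end{proof}

From now on we assume that $\hbar$ is small.

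\subsection{Localised states}
Let $\nu$ be a state on $C(G_q)$ with GNS vector $\zeta$. Its \emph{spread} around $g\in G$ is
\[
\spr_g(\nu):=\sup_{v\in V,\,\|v\|=1}\|(u-g)(v\ot\zeta)\|=\|2-2\re(g^*\nu(u))\|^{1/2}.
\]
The triangle inequality and the unitarity of $u$ give
\begin{equation}\label{e:spread}
\spr_{gg'}(\nu\nu')\le\spr_g(\nu)+\spr_{g'}(\nu').
\end{equation}
A telescoping sum shows that replacing $V$ by $V^{\ot m}$ multiplies the spread by at most $m$. A fixed module $W$ embeds in such a power by isometries which are analytic in $q$. The spread computed with $W$ is therefore at most $C(\spr_g(\nu)+\hbar)$.

\begin{prop}\label{p:hardy}
Every state $\nu$ on $C(G_q)$ satisfies $d(\nu,\epsilon)\le C(\spr_1(\nu)+\sh)$.
\end{prop}
\begin{proof}
We translate the problem to the big Bruhat cell. Put $\vv_i:=\vv\circ\pi_0\circ\res_i$, and define $\vv_i'$ in the same way after the substitution $b\mapsto-b$. Let $\ww:=\vv_{i_1}\cdots\vv_{i_n}$ and $\ww':=\vv'_{i_n}\cdots\vv'_{i_1}$.

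\emph{Step 1: $d(\ww\ww',\epsilon)\le C\sh$.} The state $\vv_i\vv_i'$ comes from a state on $C(SU_{q_i}(2))$ which commutes with the torus and takes the value $q_i$ on $a$. Let $L(x)\le1$ and $x':=\pa_{\phi_\hbar}x$. Then $\|x-x'\|\le C\hbar$. Also $\NN(x')\le C$, by the description of the entries of $D_q$ in Lemma \ref{l:R} and because each $\phi_\hbar k_\beta$ is a bounded multiplier. Proposition \ref{p:counit} now gives $d(\vv_i\vv_i',\epsilon)\le C\sh$. Apply \eqref{e:biinv} $n$ times.

On each fixed module, $\ww$ is analytic in $q$. It equals $g_0+O(\hbar)$, where $g_0\in G$ represents $w_0$. In particular $\spr_{g_0}(\ww)\le C\sh$.

\emph{Step 2: $d(\nu,\ww)\le C\eta$, where $\eta:=\spr_{g_0}(\nu)+\sh$.} Extend $\nu$ along $j$ to a state on $\mathcal T^{\ot n}\ot C(T)$. Let $\la$ be a fundamental weight and $v\in V_\la$ a unit highest weight vector. The coefficient $y:=\inn{g_0v,u^\la v}$ satisfies $\nu(1-\re y)\le C\eta^2$ and $\ww(y)=1+O(\hbar)$. By Theorem \ref{t:RY},
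\[
j(y)=\ww(y)\,\beta\ot t^\la,\qquad\beta:=b^{m_1(\la)}\ot\cdots\ot b^{m_n(\la)},\qquad 0\le\beta\le1 .
\]
The operator $1-\beta\re t^\la$ dominates both $1-\beta$ and $(1-\re t^\la)/2$. For each $k$, some fundamental weight has $m_k(\la)\ge1$. Writing $a_k$ for $a$ in the $k$th leg, we conclude that
\[
\nu(a_ka_k^*)\le C\eta^2\quad(1\le k\le n),\qquad\nu\big(\operatorname{dist}(t,1)^2\big)\le C\eta^2 .
\]

Let $L(x)\le1$. On $\Delta^{(n)}x$, applying $\pa_{D_q}$ in leg $k$ is the same as applying $\de_{D_q}$ in leg $k+1$. By Lemma \ref{l:R}, applying $\pa_{D_q}$ in any leg thus gives an element of norm $L(x)$. So Lemma \ref{l:comm} shows that $[j(x),a_k]$ and $[j(x),a_k^*]$ are $O(\hbar)$. Moreover $j(x)$ is $C$-Lipschitz as a function on $T$.

Let $\mathsf E_k$ be the slice by $\vv$ in leg $k$, and let $\mathsf E_{n+1}$ be evaluation at $1\in T$. Then
\[
j(x)-\ww(x)=\sum_{k=1}^{n+1}(1-\mathsf E_k)\mathsf E_{k+1}\cdots\mathsf E_{n+1}j(x).
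\]
The value of $\nu$ on each term is $O(\eta)$. This follows from Proposition \ref{p:vacuum} for $k\le n$, and from the Lipschitz bound for $k=n+1$.

\emph{Step 3.} For any state $\nu$, \eqref{e:biinv} gives $d(\nu,\epsilon)\le2d(\ww\ww',\epsilon)+d(\nu\ww,\ww)$. By \eqref{e:spread} we have $\spr_{g_0}(\nu\ww)\le\spr_1(\nu)+C\sh$, so Steps 1 and 2 finish the proof.
\end{proof}

\begin{lemma}\label{l:norming}
Let $y\in\OO(G_q)$ be selfadjoint with $L(y)\le1$. There are a state $\nu$ and a point $g\in G$ such that $\spr_g(\nu)\le C\sh$ and $|\nu(y)|\ge\|y\|-C\sh$.
\end{lemma}
\begin{proof}
Let $s_0:=y$, and let $s_1,\dots,s_m$ be the real and imaginary parts of the entries of $u$. By Lemma \ref{l:comm}, all their commutators are $O(\hbar)$. Choose $c_0=\pm\|y\|$ in the spectrum of $y$. Working in a faithful representation, we find by induction on $k$ a unit vector $\zeta$ and reals $c_1,\dots,c_k$ such that $\|(s_l-c_l)\zeta\|\le C\sh$ for $l\le k$.

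Suppose that $\zeta$ works for $l<k$. Let $f$ be a Gaussian of width $\sh$ with $\|f\|_2=1$, and define an isometry by $(J\zeta)(c):=f(s_k-c)\zeta$ for $c\in\mathbb R$. Then
\[
\int\|(s_k-c)(J\zeta)(c)\|^2\,dc\le C\hbar .
\]
The Fourier transform in $c$ turns $J$ into $\tau\mapsto\hat f(\tau)e^{i\tau s_k}$, up to signs. Since $\|[s_l,e^{i\tau s_k}]\|\le C\hbar|\tau|$, we get $\|s_lJ-Js_l\|\le C\sh$. Hence also $\int\|(s_l-c_l)(J\zeta)(c)\|^2\,dc\le C\hbar$ for $l<k$. As $\int\|(J\zeta)(c)\|^2\,dc=1$, the normalisation of $(J\zeta)(c_k)$ works for some $c_k$.

We obtain a matrix $g\in B(V)$ with $\|(u-g)(v\ot\zeta)\|\le C\sh\|v\|$. Since $u$ is unitary, $g$ is within $C\sh$ of a unitary, so we may take $g$ unitary. The tensor powers of $u$ fix the vectors $\tau_l^q\ot\zeta$, whence $\|g\tau_l-\tau_l\|\le C\sh$. By \eqref{e:orbit} we may take $g\in G$. Let $\nu$ be the vector state of $\zeta$.
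\end{proof}

\subsection{Almost representations}
For linear maps on $\mathfrak u$ and $\Lambda^2\mathfrak u$ we use the supremum of the operator norm over the unit ball. The constants in the next lemma depend only on $G$.

\begin{lemma}\label{l:stab}
Let $\theta_\tau$, $\tau\in[0,1]$, be a continuous path of linear maps from $\mathfrak u$ to the skew-adjoint operators on a finite dimensional Hilbert space. Suppose that $\theta_0=\pi$ is a representation and that $\|[\theta_\tau X,\theta_\tau Y]-\theta_\tau[X,Y]\|\le\ep|X||Y|$. If $\ep>0$ is small enough, then $\|v\theta_1v^*-\pi\|\le C\ep$ for some unitary $v$.
\end{lemma}
\begin{proof}
Let $\theta$ be a unitary conjugate of some $\theta_\tau$. Regard $A:=\theta-\pi$ as a Chevalley--Eilenberg cochain with values in the skew-adjoint operators, on which $G$ acts by $\Ad\pi$. The hypothesis gives $\|dA\|\le\ep+2\|A\|^2$.

The group $G$ acts isometrically on cochains, and by Cartan's formula $X\in\mathfrak u$ acts as $d\iota_X+\iota_Xd$. Write each $g\in G$ as $\exp X$, with $X$ bounded and measurable in $g$. Integrate Cartan's formula along $\exp(sX)$, $0\le s\le1$, and average over $g$. This gives
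\[
A=\bar A+dB+R',\qquad\|B\|\le C\|A\|,\qquad\|R'\|\le C\|dA\|,
\]
where $\bar A$ is the $G$-average of $A$. Invariance means that $d\bar A(X,Y)=\bar A([X,Y])$, and $[\mathfrak u,\mathfrak u]=\mathfrak u$. So $\|\bar A\|\le C\|dA\|$. Thus $A=dB+R$ with $\|R\|\le C\|dA\|$.

Since $dB(X)=[\pi(X),B]$, we have
\[
e^B\theta e^{-B}-\pi=e^BAe^{-B}-\int_0^1e^{sB}(A-R)e^{-sB}\,ds .
\]
The right hand side has norm at most $2\|B\|\|A\|+\|R\|\le C_1(\ep+\|A\|^2)$.

Hence the continuous function $f(\tau):=\min_v\|v\theta_\tau v^*-\pi\|$ satisfies $f(0)=0$ and $f\le C_1(\ep+f^2)$. If $4C_1^2\ep<1$, it never takes the value $2C_1\ep$, so $f(1)<2C_1\ep$.
\end{proof}

Put $N:=\hbar^{-1/2}$, $\rr^+:=\rr_{21}$ and $\rr^-:=-\rr$. If $|\la|\le N$, then $V_\la$ embeds in a product of at most $CN$ fundamental modules. So $\|\ell^\pm-1\|\le(1+C\hbar)^{CN}-1\le C\hbar N$ on $V\ot V_\la$. We may therefore write
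\[
\ell^\pm=e^{-\hbar Y^\pm},\qquad\|Y^\pm\|\le CN,\qquad Y^-=-(Y^+)^*.
\]

\begin{prop}\label{p:Y}
For $|\la|\le N$ there is a unitary $v_\la$ on $V_\la$ such that $\|v_\la Y^\pm v_\la^*-\rr^\pm\|\le C\sh$ on $V\ot V_\la$. Here $\rr^\pm$ acts in the classical representations, and $C$ is independent of $\la$.
\end{prop}
\begin{proof}
\emph{Step 1: the commutation relations.} Subscripts $1,2,\dots$ label copies of $V$. For $(\sigma,\sigma')\in\{(+,+),(-,-),(-,+)\}$, the Yang--Baxter equation gives
\[
\RR_{12}\,\ell_2^{\sigma'}\ell_1^\sigma\,\RR_{12}^{-1}=\ell_1^\sigma\ell_2^{\sigma'} .
\]
Put $A:=Y_1^\sigma$, $B:=Y_2^{\sigma'}$, $M:=\|[A,B]\|$ and $Z(A,B):=-\hbar^{-1}\log(e^{-\hbar A}e^{-\hbar B})$. Then $\Ad(\RR_{12})Z(B,A)=Z(A,B)$.

Every term of degree at least two in the Baker--Campbell--Hausdorff series is an iterated commutator of $[A,B]$ with $A$ and $B$. Since $Z(B,A)=-Z(-A,-B)$, the terms of odd degree cancel in $Z(A,B)-Z(B,A)$. Thus
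\[
Z(B,A)=A+B+O(\hbar M),\qquad Z(A,B)-Z(B,A)=-\hbar[A,B]+O(\hbar^3N^2M).
\]
Inserting $\RR_{12}=1-\hbar\rr_{12}+O(\hbar^2)$ gives
\[
[A,B]=[\rr_{12},A+B]+O(\hbar N+\hbar M+\hbar^2N^2M).
\]
It follows that $M\le CN$, and then that
\begin{equation}\label{e:YY}
[Y_1^\sigma,Y_2^{\sigma'}]=[\rr_{12},Y_1^\sigma+Y_2^{\sigma'}]+O(\hbar N+\hbar^2N^3).
\end{equation}

\emph{Step 2: the first leg lies almost in $\g$.} Let $\Pi\colon B(V)\to\g$ be the orthogonal projection, acting on the first leg. Since $(\Delta\ot1)\ell^\pm=\ell_2^\pm\ell_1^\pm$, the operator $\ell_{m_l}^\pm\cdots\ell_1^\pm$ is the identity on $\tau_l^q\ot V_\la$. Taking logarithms and using $M\le CN$, we see that $\sum_kY_k^\pm$ is $O(\hbar N)$ on $\tau_l\ot V_\la$. The annihilator of the $\tau_l$ in the finite dimensional space $B(V)$ is $\g$. Hence $Y^\pm-\Pi Y^\pm=O(\hbar N)$.

\emph{Step 3: an almost representation.} Define a linear map $\theta\colon\g\to B(V_\la)$ by
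\[
\Pi(Y^+-Y^-)=(1\ot\theta)(2\Omega).
\]
It is $*$-preserving, because $Y^+-Y^-$ is selfadjoint. The matrices $Y^\pm$ are triangular in opposite directions and have opposite diagonals. So they are recovered from $Y^+-Y^-$ by the same truncations which recover $\rr^\pm$ from $2\Omega$. These truncations commute with $\Pi$. Therefore $\Pi Y^\pm=(1\ot\theta)\rr^\pm$.

Apply $\Pi\ot\Pi$ to \eqref{e:YY}. The left hand side becomes exactly $[(\Pi Y^\sigma)_1,(\Pi Y^{\sigma'})_2]$. On the right hand side we use Step 2 and the classical Yang--Baxter equation $[\rr_{12},\rr_{13}^\sigma+\rr_{23}^{\sigma'}]=[\rr_{13}^\sigma,\rr_{23}^{\sigma'}]$. The second legs of $\rr^\pm$ span two opposite Borel subalgebras. Our three pairs of signs thus yield
\[
\|[\theta X,\theta X']-\theta[X,X']\|\le C(\hbar N+\hbar^2N^3)|X||X'|\le C\sh\,|X||X'|\qquad(X,X'\in\g).
\]

With $N$ kept fixed, the same bound holds for every deformation parameter in $[q,1]$. The map $\theta$ is continuous in that parameter, and at $1$ it is the classical representation on $V_\la$. Lemma \ref{l:stab} and Step 2 complete the proof.
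\end{proof}

\subsection{Berezin maps}
Let $\HH\subseteq L^2(G_q)$ be the span of the entries of the $u^\la$ with $|\la|\le N$, and let $Q$ be the projection onto it. The maps $\pa_\om$ make $\HH$ a unitary $\UU_q$-module, with the same multiplicities as its classical counterpart in $L^2(G)$. By Proposition \ref{p:Y} we can identify the two spaces, respecting isotypic components, in such a way that
\begin{equation}\label{e:close}
\|Y^\pm-\rr^\pm\|\le C\sh\qquad\text{on }V\ot\HH .
\end{equation}
Write $\pi$ for the action of $G$ on $\HH$. Let $U_q\in B(\HH)\ot\OO(G_q)$ and $U_1\in B(\HH)\ot\OO(G)$ be the two corepresentations.

For $S\in B(\HH)$ put
\[
d_qS:=\frac{\Ad(\ell^+)(1\ot S)-\Ad(\ell^-)(1\ot S)}{q-q^{-1}},\qquad d_1S:=[\Omega,1\ot S].
\]
Duhamel's formula gives $\Ad(\ell^\pm)S-S=-\hbar[Y^\pm,S]+O(\hbar^2N\|[Y^\pm,S]\|)$. Also $\|[\rr^\pm,S]\|\le C\|d_1S\|$. So \eqref{e:close} shows that $d_qS-d_1S=O(\sh(\|S\|+\|d_1S\|))$. For small $\hbar$ this implies
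\begin{equation}\label{e:dd}
\|d_qS-d_1S\|\le C\sh\big(\|S\|+\min\{\|d_qS\|,\|d_1S\|\}\big).
\end{equation}

\begin{lemma}\label{l:xi}
For each $q'\in\{q,1\}$ there is a unit vector $\xi_{q'}\in L^2(G_{q'})$, involving only weights $|\la|\le N/2$, whose vector state has spread at most $C/N$ around $1$.
\end{lemma}
\begin{proof}
Let $F\ne0$ be a smooth function on the real span of $P$, antisymmetric under the Weyl group and supported in the ball of radius $1/2$. Normalise $\sum_\la F((\la+\rho)/N)\operatorname{Tr}u^\la$ to a unit vector $\xi$. The squared spread is at most $\inn{\xi,(2\dim V-2\re\operatorname{Tr}u)\xi}$. Characters are orthonormal and obey the classical fusion rules, so this number does not depend on $q'$. By Weyl's character formula it equals
\[
\frac{\sum_\mu\sum_{\nu\in P}|F(\nu/N)-F((\nu-\mu)/N)|^2}{\sum_{\nu\in P}|F(\nu/N)|^2}=O(N^{-2}),
\]
where $\mu$ runs over the weights of $V$ with multiplicity.
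\end{proof}

Denote the vector state of $\xi$ by $\om_\xi$. We define ucp maps $\Phi\colon C(G_q)\to\OO(G)$ and $\Psi\colon C(G)\to\OO(G_q)$ by
\[
\Phi(x):=(\om_{\xi_q}\ot1)\big(U_1(QxQ\ot1)U_1^*\big),\qquad\Psi(f):=(\om_{\xi_1}\ot1)\big(U_q(QfQ\ot1)U_q^*\big).
\]

\begin{prop}\label{p:berezin}
For $x\in\OO(G_q)$ and $f\in\OO(G)$ we have
\begin{align}
\|\pa_{D_1}\Phi x-\Phi\pa_{D_q}x\|&\le C\sh\,L_q(x),&\|\pa_{D_q}\Psi f-\Psi\pa_{D_1}f\|&\le C\sh\,L_1(f),\label{e:equiv}\\
\|\Psi\Phi x-x\|&\le C\sh\,L_q(x),&\|\Phi\Psi f-f\|&\le C\sh\,L_1(f).\label{e:inv}
\end{align}
\end{prop}
\begin{proof}
As $\pa_{\ell^\pm}$ is multiplicative, we have $\Ad(\ell^\pm)(1\ot x)=\pa_{\ell^\pm}(x)$ on $V\ot\OO(G_q)$. Hence $d_q(QxQ)=Q\pa_{D_q}(x)Q$. For the same reason, $\pa_{D_q}(U_q(S\ot1)U_q^*)=U_q(d_qS\ot1)U_q^*$. Both identities also hold at $q=1$. So \eqref{e:equiv} follows from \eqref{e:dd}. In particular, $\Phi$ and $\Psi$ are uniformly bounded for the seminorms.

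Let $\mu_g:=\ev_g\circ\Phi$, the vector state of $\pi(g)^*\xi_q$. We claim that
\begin{equation}\label{e:mug}
\spr_g(\mu_g)\le C\sh .
\end{equation}
Put $S:=QuQ\in B(V\ot\HH)$. We have $\pa_\om(u)=u\,\om|_V$, and $D_q=D_1+O(\hbar)$ on $V\ot V$. So \eqref{e:dd} gives $[\pi(X),S]=SX+O(\sh)$ for bounded $X\in\mathfrak u$, where the last $X$ acts on $V$. Integrating along a one-parameter subgroup, we get $\pi(g)S\pi(g)^*=Sg+O(\sh)$. The operators $S$ and $u$ agree on vectors involving only $|\la|\le N/2$. For a unit vector $v\in V$, Lemma \ref{l:xi} therefore gives
\[
\|(u-g)(v\ot\pi(g)^*\xi_q)\|\le\|(u-1)(gv\ot\xi_q)\|+C\sh\le C\sh .
\]
This proves \eqref{e:mug}.

Next put $\Theta:=\Phi\Psi$ and let $L_1(f)\le1$. By \eqref{e:equiv}, $\pa_X\Theta f-\Theta\pa_Xf=O(\sh)$ for bounded $X\in\mathfrak u$. The translations $\pa_g$ preserve $L_1$, so integration gives $\pa_g\Theta f-\Theta\pa_gf=O(\sh)$. Writing $\approx$ for equality up to $O(\sh)$, we obtain
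\[
(\Theta f)(g)\approx\mu_1(\Psi\pa_gf)\approx\epsilon(\Psi\pa_gf)=\inn{\xi_1,(\pa_gf)\xi_1}\approx f(g).
\]
The second step uses \eqref{e:mug} and Proposition \ref{p:hardy}, and the last uses Lemma \ref{l:xi}. This is the second estimate in \eqref{e:inv}.

Finally, let $y\in\OO(G_q)$ be selfadjoint with $L(y)\le1$, and take $\nu$ and $g$ from Lemma \ref{l:norming}. Comparing both $\nu$ and $\mu_g$ with $\nu\mu_{g^{-1}}\mu_g$, we find
\[
d(\nu,\mu_g)\le d(\epsilon,\mu_{g^{-1}}\mu_g)+d(\nu\mu_{g^{-1}},\epsilon)\le C\sh
\]
by \eqref{e:biinv}, \eqref{e:spread}, \eqref{e:mug} and Proposition \ref{p:hardy}. Thus every selfadjoint $y$ satisfies
\[
\|y\|\le\|\Phi y\|+C\sh\,L(y).
\]
Apply this to $y=\Psi\Phi x-x$ with $x$ selfadjoint. Here $L(y)\le CL(x)$, and $\Phi y=\Theta\Phi x-\Phi x=O(\sh\,L(x))$. For general $x$, treat the real and imaginary parts separately.
\end{proof}

\subsection{The exact order of convergence}

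\begin{theorem}\label{t:rate}
Let $K\ne G$. For all $q\in[q_*,1]$,
\[
c\sqrt{1-q}\le\distQ\big((C(G_q/K_q),L_q),(C(G/K),L_1)\big)\le C\sqrt{1-q}.
\]
For trivial $K$ the same holds for each of the seminorms $L_q^\gamma$. The lower bound holds with any compact metric space in place of $G/K$.
\end{theorem}
\begin{proof}
The lower bound is Proposition \ref{p:lowerG}. The diameters are uniformly bounded by Theorem \ref{t:cqms}, so for the upper bound we may assume that $\hbar$ is small. By \eqref{e:equiv} and complete positivity, $\Phi$ and $\Psi$ increase the seminorms $L^\gamma$ by a factor of at most $1+C\sh$. For trivial $K$ the result follows from \eqref{e:inv} and Proposition \ref{p:almost}.

For general $K$, let $K'$ be the simply connected semisimple subgroup with simple roots $I$. Let $\mathbb E_q:=\pa_{h_{K'_q}h_{T_0}}$, where $h_{K'_q}$ and $h_{T_0}$ are the Haar states. This is a ucp projection onto $\OO(G_q/K_q)$, and it is an $L_q$-contraction by Lemma \ref{l:R}. Apply Theorem \ref{t:cqms} for $K'$ and Example \ref{x:chev} to the restrictions of the slices $\de_\om\pa_{h_{T_0}}y$, $\|\om\|\le1$. This gives
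\begin{equation}\label{e:proj}
\|y-\mathbb E_qy\|\le\sup_{t\in T_0}\|\pa_ty-y\|+C\sum_{i\in I}\big(\|\pa_{E_i}y\|+\|\pa_{F_i}y\|\big),
\end{equation}
and likewise at $q=1$.

Let $y$ be either $\Phi x$ or $\Psi f$, where $x\in\OO(G_q/K_q)$ and $f\in\OO(G/K)$ have seminorm at most one. We show that the right hand side of \eqref{e:proj} is $O(\sh)$. By the diagonal part of \eqref{e:close}, the two actions of $T$ on $\HH$ differ by $O(\sh)$. This bounds the first term.

For $i\in I$, the entries of $D_q$ proportional to $E_ik_\beta$ and $F_ik_{\beta'}$ annihilate $x$, and their classical limits annihilate $f$. So by \eqref{e:equiv} the corresponding entries are $O(\sh)$ on $y$. The weights of $\Psi f$ have length at most $2N\le1/\hbar$. On such weights $k_\beta^{-1}$ and $k_{\beta'}^{-1}$ agree with bounded multipliers, so these factors may be removed. This bounds the remaining terms.

Thus $\mathbb E_1\Phi$ and $\mathbb E_q\Psi$ differ from $\Phi$ and $\Psi$ by $O(\sh)$ on the two unit balls. They therefore satisfy the hypotheses of Proposition \ref{p:almost} with $\eta=C\sh$.
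\end{proof}

\begin{cor}\label{c:su2}
The bounds of Corollary \ref{E} hold for all $t,q\in[q_*,1]$.
\end{cor}
\begin{proof}
Recall from Example \ref{x:KK} that $\|\pa_Hx\|\le CL_{t,q}(x)$. The element $x':=\pa_{\phi_\hbar}x$ lies within $C\hbar L_{t,q}(x)$ of $x$. It satisfies $L_q(x')\le CL_{t,q}(x)$, because $\phi_\hbar[H/2]_q/H$ is a bounded multiplier. Hence the scalar case of Lemma \ref{l:comm} holds with $L_{t,q}$ in place of $L_q$. The proof of Proposition \ref{p:lowerG} then gives the lower bound.

For the upper bound let $t<1$, and put $\tau:=-\log t$ and $r:=\tau^{2/3}$. The torus acts isometrically for all the seminorms $L_{t,q}$, so $\pa_{\phi_r}$ is a contraction for them. Consider
\[
\phi_r\cdot\Big(\frac{[H/2]_t}{H/2}-1\Big)
\]
as a function of $rH$. It has fixed compact support, and each of its derivatives is $O(\tau^2/r^2)=O(r)$. It is therefore a multiplier of norm $O(r)$, and
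\[
|L_{t,q}(\pa_{\phi_r}x)-L_{1,q}(\pa_{\phi_r}x)|\le Cr\|\pa_Hx\| .
\]
By \eqref{e:fejer} and Proposition \ref{p:almost} with $\Phi=\Psi=\pa_{\phi_r}$, the distance between the spaces defined by $L_{t,q}$ and $L_{1,q}$ is at most $C(1-t)^{2/3}$. Use this for the given $t$ and for $t=q$, and apply Theorem \ref{t:rate} to $L_{q,q}=L_q$. By \cite[Section 4.4]{KK}, $L_{1,1}$ is the Lipschitz constant for twice the round metric on $S^3$.
\end{proof}

\end{document}
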